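# Irreducible deformations of completely reducible representations of knot and link groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the fundamental group of a compact orientable three-manifold bounded by tori, and let $G$ be a complex reductive group. We determine which completely reducible representations $\Gamma\to G$ are limits of irreducible ones, assuming regularity inside a Levi subgroup and nonzero twisted Alexander polynomials. The criterion is that the weights whose polynomial vanishes at $1$ have full rank. It allows roots of any multiplicity and, when there are at least two boundary tori, any centralizer. For knot groups in $\mathrm{SL}_n(\mathbf C)$ we also treat repeated summands, and the criterion becomes the existence of a simple representation of a quiver. As applications we settle the question for all diagonalizable representations of links with at least two components and nonzero Alexander polynomial, and for all sums of symmetric powers of the holonomy of a hyperbolic knot.

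## 1 Introduction

Let $X$ be a compact, connected, orientable three-manifold whose boundary consists of $c\ge1$ tori, for instance the exterior of a link with $c$ components. Write $\Gamma=\pi_1(X)$, and fix an epimorphism $\varphi\colon\Gamma\to\mathbf Z$ that is nontrivial on every boundary torus. Let $G$ be a connected complex reductive group with simply connected derived subgroup, such as $\mathrm{GL}_n(\mathbf C)$ or any simply connected semisimple group. A representation $\Gamma\to G$ makes the Lie algebra $\mathfrak g$ a $\Gamma$-module.

**Definition 1.1.** A representation $\Gamma\to G$ is *irreducible* if its image lies in no proper parabolic subgroup, and *completely reducible* if the Zariski closure of its image is reductive. It is *infinitesimally regular* if $\dim H^1(\Gamma;\mathfrak g)=c\operatorname{rk}G$, which is the least possible value.

**Question 1.2.** Which completely reducible representations are limits of irreducible ones?

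Heusener and Porti [HP15] studied this question for a knot group and a sum of two irreducible, infinitesimally regular representations. They showed that a root of a twisted Alexander polynomial is necessary and that a simple root is sufficient.

To state our answer, let $\rho$ be completely reducible. Let $H$ be the identity component of its centralizer, $T\subset H$ a maximal torus, and $L$ the centralizer of $T$ in $G$. Then $L$ is a Levi subgroup with connected center $T$, and $\rho$ is irreducible as a representation into $L$ [BMR05]. The weight decomposition under $T$,
$$\mathfrak g=\mathfrak l\oplus\bigoplus_{\chi\in\Phi}\mathfrak g_\chi ,$$
is a decomposition of $\Gamma$-modules. The set $\Phi$ of nonzero weights has rank $r=\dim T-\dim Z(G)$. For a sum $\beta_1\oplus\dots\oplus\beta_k$ of irreducible representations in $\mathrm{GL}_n(\mathbf C)$, the $\mathfrak g_\chi$ are the modules $\beta_i\otimes\beta_j^*$ with $i\ne j$, and $r=k-1$.

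We write $W_\chi(t)$ for the twisted Alexander polynomial of $\mathfrak g_\chi$ in Wada's form, which is recalled in Section 2.

**Theorem 1.3.** *Assume that no $W_\chi$ is identically zero, and that either $c\geq2$ or $H=T$.*

*(i) If $\rho$ is a limit of irreducible representations, then $\{\chi\in\Phi\mid W_\chi(1)=0\}$ has rank $r$.*

*(ii) Suppose that this set has rank $r$, and that $\rho$ is a limit of irreducible, infinitesimally regular representations into $L$. Then $\rho$ is a limit of irreducible representations into $G$.*

For a representation of a link group into a torus the regularity hypothesis is automatic, and we obtain the following.

**Corollary 1.4.** *Let $\Gamma$ be the group of a link in $S^3$ whose multivariable Alexander polynomial $\Delta$ is nonzero, and let $\rho$ take values in a maximal torus of $G$. If the link is a knot, assume that $\alpha\circ\rho$ is nontrivial for every root $\alpha$. Then $\rho$ is a limit of irreducible representations if and only if the roots with $\Delta(\alpha\circ\rho)=0$ have the same rank as the root system.*

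*In particular, if $c\ge2$ and $G$ is not abelian, the trivial representation is such a limit if and only if $c\geq3$, or $c=2$ and the linking number is zero.*

For knots with a nonabelian centralizer, further obstructions appear. We describe them for $\mathrm{SL}_n(\mathbf C)$. Let
$$\rho=\bigoplus_{i\in I}\alpha_i^{\oplus d_i}$$
be a reducible representation of the group of a knot in $S^3$, with $d_i\ge 1$ and with the $\alpha_i$ irreducible and pairwise non-isomorphic. Assume that the twisted Alexander polynomials $\Delta_1^{\alpha_i\otimes\alpha_j^*}$ are nonzero, and let $m_{ij}=m_{ji}$ be their orders of vanishing at $t=1$. Let $Q$ be the quiver on $I$ with $m_{ij}$ arrows from $i$ to $j$.

**Theorem 1.5.** *If $\rho$ is a limit of irreducible representations, then:*

*(a) $Q$ is connected;*

*(b) $d_i\le\sum_{j\ne i}m_{ij}d_j$ whenever $\dim\alpha_i=1$;*

*(c) $\rho$ is not of the form $\beta^{\oplus d}$ with $d\ge2$, $\dim\beta=2$, and Wada's invariant of $\beta\otimes\beta^*$ of order zero at $t=1$.*

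*Conversely, assume that each $\alpha_i$ is a limit of irreducible, infinitesimally regular representations. Assume also that $m_{ij}\le1$ for all $j$ whenever $\dim\alpha_i=1$ and $d_i\geq2$. Then (a), (b) and (c) imply that $\rho$ is a limit of irreducible representations.*

By the theorem of Le Bruyn and Procesi [LBP90], conditions (a)–(c) say that $Q$ has a simple representation of dimension vector $(d_i)$. For example, $\alpha^{\oplus d}$ deforms to irreducible representations for every $d\ge2$ as soon as $\alpha$ is irreducible and infinitesimally regular, $\dim\alpha\ge3$, and $\Delta_1^{\alpha\otimes\alpha^*}\neq0$.

For a hyperbolic knot, let $\rho_a$ be the $a$-dimensional symmetric power of a fixed lift of the holonomy. The answer for sums of these representations does not depend on the knot.

**Corollary 1.6.** *Let $k\geq2$. The representation $\rho_{n_1}\oplus\dots\oplus\rho_{n_k}$ is a limit of irreducible representations if and only if the $n_i$ have the same parity, at most half of them equal $1$, and not all of them equal $2$.*

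The necessity of a root goes back to Burde [Bur67] and de Rham [dR67]. Sufficiency at simple roots was proved in various settings in [FK91], [BA00], [HPS01], [HP05] and [HP15]. Ben Abdelghani and Heusener treat regular diagonal representations whose eigenvalues form a chain of simple roots in [BAH24], and a family with a repeated eigenvalue in [BAH15]. Multiple roots on the unit circle were handled under a signature or parity hypothesis by Herald [Her97], Heusener and Kroll [HK98], and Liu [Liu25]; see [BC20] for links. The case of a knot and $G=\mathrm{SL}_2(\mathbf C)$ in Corollary 1.4 is recorded as a conjecture in [Heu16, §4]. A related problem for surface groups was studied by Kim and Pansu [KP15].

Our results do not cover twisted polynomials that vanish identically, multiple roots at a repeated one-dimensional summand of a knot group representation, or nonabelian centralizers when $c=1$ beyond the setting of Theorem 1.5.

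The proof of Theorem 1.3(ii) runs as follows. As in Casson's construction, we view the representation variety as the intersection of two varieties coming from a Heegaard splitting. We move one of them slightly, so that $r$ simple roots appear in general position and produce irreducible solutions. The difficulty is that these solutions might become reducible when the perturbation is removed. A residue argument shows that they meet a fixed product of spheres inside the irreducible locus, so that we can pass to the limit.

Sections 2 and 3 contain preliminaries, and Section 4 proves the necessary condition. Section 5 sets up the local model, Section 6 proves the residue lemma, and Section 7 proves the sufficient condition. Theorem 1.5 is proved in Section 8 and the corollaries in Section 9.

## 2 Twisted Alexander polynomials

In this section we fix a presentation of $\Gamma$ and collect the properties of Wada's invariant that we need.

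Choose a Heegaard splitting $X=N_1\cup_\Sigma N_2$. Here $N_1$ is a handlebody of genus $g$, and $N_2$ is obtained from $\partial X\times[0,1]$ by adding $g-1$ one-handles. Take generators $a_1,s_1,\dots,a_g,s_g$ of $\pi_1\Sigma$ with relation $\prod[a_i,s_i]=1$, such that the $a_i$ bound discs in $N_1$. The group
$$\pi_1N_2\cong(\mathbf Z^2)^{*c}*F_{g-c}$$
is the quotient of $\pi_1\Sigma$ by $g-1$ relations $q_1,\dots,q_{g-1}$. Setting $a_i=1$ in them, we get $\Gamma=\langle s_1,\dots,s_g\mid q_1,\dots,q_{g-1}\rangle$.

Let $\tau$ be a representation of $\Gamma$ on a vector space $M$, and write $h^i(\tau)=\dim H^i(\Gamma;\tau)$. Fox calculus applied to $\tau\otimes t^\varphi$ gives a complex
$$0\to M\to M^g\to M^{g-1}\to0$$
that computes $H^0$ and $H^1$. Its torsion is Wada's invariant [Wad94]. If $\varphi(s_1)\neq0$, it equals
$$W_\tau(t)=\frac{\det\big((\tau\otimes t^\varphi)(\partial q_k/\partial s_i)\big)_{k,\;i\geq2}}{\det\big(t^{\varphi(s_1)}\tau(s_1)-1\big)} .$$
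Up to units it is the quotient $\Delta_1^\tau/\Delta_0^\tau$ of the twisted Alexander polynomials [KL99].

Let $b(\tau)$ be the order of $W_\tau$ at $t=1$. It is additive under direct sums, and $W_{\tau\otimes s^\varphi}(t)=W_\tau(st)$. We abbreviate $b(\chi)=b(\mathfrak g_\chi)$.

**Lemma 2.1.** *(i) If $h^0(\tau)=0$, then $W_\tau$ is holomorphic at $1$, it vanishes there if and only if $h^1(\tau)\ne0$, and $b(\tau)\geq h^1(\tau)$.*

*(ii) The trivial representation satisfies $b(\mathbf 1)\ge c-2$. For a knot in $S^3$, $b(\mathbf 1)=-1$.*

*(iii) Let $W_\tau\neq0$, and let $D$ be a sufficiently small disc centered at $1$. For $\tau'$ close to $\tau$ we have $W_{\tau'}\ne0$, and its number of zeros minus its number of poles in $D$ is $b(\tau)$.*

*Proof.* In case (i) the first map of the complex is split injective near $t=1$. Up to a unit, $W_\tau$ is then the determinant of the square matrix $M^g/M\to M^{g-1}$, whose kernel at $t=1$ is $H^1(\Gamma;\tau)$.

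For the trivial representation the first map is $t-1$ times a split injection. The resulting square matrix has a kernel of dimension $b_1(X)-1\geq c-1$ at $t=1$. For a knot, $W_{\mathbf 1}=\Delta/(t-1)$ and $\Delta(1)\ne0$.

Assertion (iii) is the argument principle, applied to the numerator and to the denominator. ∎

By (i), $W_\tau$ can have a pole at $t$ only if $h^0(\tau\otimes t^\varphi)\neq0$.

## 3 Varieties of representations

Here we recall the dimension estimates that come from the boundary, and we prove two lemmas needed for the necessary conditions. We write $R(\Gamma,G)=\operatorname{Hom}(\Gamma,G)$.

By Richardson's theorem [Ric79, Theorem C], $R(\mathbf Z^2,G)$ is irreducible of dimension $\dim G+\operatorname{rk}G$, and the representations into maximal tori are dense in it. The theorem is stated for simply connected semisimple groups. It extends to $G$, and to its Levi subgroups, because commutators do not depend on central factors.

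By semicontinuity, $\dim H^0(\mathbf Z^2;\mathfrak g)\geq\operatorname{rk}G$ at every point. Moreover
$$\dim Z^1(\mathbf Z^2;\mathfrak g)=\dim G+\dim H^0(\mathbf Z^2;\mathfrak g),$$
so the points where $\dim H^0=\operatorname{rk}G$ are smooth, with tangent space $Z^1$.

Let $\partial_1X,\dots,\partial_cX$ be the boundary tori. Poincaré duality gives, as in [HP15, Lemma 5.1],
$$\dim H^1(\Gamma;\mathfrak g)\ \geq\ \tfrac12\dim H^1(\partial X;\mathfrak g)=\sum_i\dim H^0(\partial_iX;\mathfrak g)\ \geq\ c\operatorname{rk}G. \tag{1}$$
Thus infinitesimal regularity is an open condition, and it implies $\dim H^0(\partial_iX;\mathfrak g)=\operatorname{rk}G$ for all $i$.

**Lemma 3.1.** *Let $G'\subset G$ be a closed subgroup containing $\rho(\Gamma)$, and let $\mathfrak g=\mathfrak g'\oplus\mathfrak r$ as $G'$-modules. If $H^1(\Gamma;\mathfrak r)=0$, then every representation close to $\rho$ is conjugate to a representation into $G'$ that is close to $\rho$.*

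*Proof.* Choose a complement $V'$ of the coboundaries in $\mathfrak r^g$. By the implicit function theorem, a nearby representation has a nearby conjugate of the form $s_i\mapsto\exp(v_i)g_i$, with $v\in V'$ and $g_i\in G'$. The $\mathfrak r$-components of the logarithms of the relators vanish when $v=0$, for all $g_i$ close to $\rho(s_i)$. Their derivative in $v$ at $\rho$ is injective, because $H^1(\Gamma;\mathfrak r)=0$. Hence they vanish only when $v=0$. ∎

**Lemma 3.2.** *There is a disc $D$ centered at $1$, depending only on $G$, with the following property. For every irreducible $\tau\colon\Gamma\to G$, Wada's invariant of $[\mathfrak g,\mathfrak g]$ has no pole in $D$, and its order at $1$ is at least $c\operatorname{rk}[\mathfrak g,\mathfrak g]$.*

*Proof.* Choose $D$ so that $t^k\neq1$ whenever $t\in D\setminus\{1\}$ and $k$ is the degree of a basic invariant polynomial of $[\mathfrak g,\mathfrak g]$. Suppose that $\Gamma$ acts on a nonzero $x\in[\mathfrak g,\mathfrak g]$ by $t^{-\varphi}$, with $t\in D$.

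The centralizer of $\tau$ is finite modulo the center, so $t\ne1$. Then all basic invariants vanish on $x$, and $x$ is nilpotent. The stabilizer of the line $\mathbf Cx$ lies in the Jacobson–Morozov parabolic subgroup of $x$, which contradicts irreducibility.

So there is no pole in $D$. The bound on the order follows from Lemma 2.1(i) and the estimate (1) applied to $[\mathfrak g,\mathfrak g]$. ∎

## 4 Necessary condition

This section proves Theorem 1.3(i). The modules $\mathfrak g_\chi$ are semisimple, and they have trivial summands only if $H\ne T$, in which case $c\ge2$. By Lemma 2.1, every irreducible summand of $\mathfrak g_\chi$ therefore has $b\geq0$. In particular $W_\chi(1)=0$ is equivalent to $b(\chi)>0$.

*Proof of Theorem 1.3(i).* Suppose that the weights with $b(\chi)>0$ have rank less than $r$. Their common kernel $\mathfrak t_1\subset\mathfrak t$ is then larger than the center of $\mathfrak g$. If $\chi$ does not vanish on $\mathfrak t_1$, all irreducible summands of $\mathfrak g_\chi$ have $b=0$, and the nontrivial ones have $h^1=0$.

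The Weyl group of $H$ permutes the $\mathfrak g_\chi$ by isomorphisms of $\Gamma$-modules, so it preserves $\mathfrak t_1$. Since $\mathfrak h=\mathfrak g^\Gamma$ is reductive, one of the following two cases occurs.

*Case 1: $\mathfrak t_1$ contains an element $\xi$ that is central in $\mathfrak h$ but not in $\mathfrak g$.* The module $\mathfrak r=\bigoplus_{\chi(\xi)\ne0}\mathfrak g_\chi$ has no trivial summand, so $H^1(\Gamma;\mathfrak r)=0$. By Lemma 3.1, every representation near $\rho$ is conjugate into the centralizer of $\xi$. This is a proper Levi subgroup, so these representations are reducible.

*Case 2: $\mathfrak t_1$ contains the Cartan subalgebra $\mathfrak t\cap\mathfrak h_1$ of a simple ideal $\mathfrak h_1\subset\mathfrak h$.* A root space of $\mathfrak h_1$ is a trivial summand of some $\mathfrak g_\chi$ with $\chi|_{\mathfrak t_1}\neq0$. Hence $b(\mathbf 1)=0$.

Let $H_1$ be the connected subgroup with Lie algebra $\mathfrak h_1$. Put $G'=H_1\cdot Z_G(H_1)$, and choose a $G'$-invariant complement $\mathfrak r$ of $\mathfrak g'$. The space $\mathfrak r$ has no invariants under $\Gamma$, and none under $H_1$. Hence the $H_1$-module $H^1(\Gamma;\mathfrak r)$ has no invariants. By the first paragraph of the proof it has no nonzero weights either, so it vanishes.

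By Lemma 3.1, a representation $\tau$ near $\rho$ may be assumed to lie in $G'$. Its action on $\mathfrak h_1$ is close to trivial, so it lifts to a representation $\tau_1$ into the simply connected cover of $H_1$. By Lemma 2.1(iii), Wada's invariant of $\mathfrak h_1$ has as many zeros as poles near $1$. Lemma 3.2 then shows that $\tau_1$ is reducible.

Thus $\tau_1$ lies in the parabolic subgroup defined by a nontrivial cocharacter of $H_1$. The parabolic subgroup of $G$ defined by the same cocharacter is proper and contains $Z_G(H_1)$. It therefore contains $\tau(\Gamma)$, and $\tau$ is reducible. ∎

## 5 The neighborhood of $\rho$

Sections 5 to 7 are devoted to the following theorem. Theorem 1.3(ii) will follow from it by moving $\rho$ slightly.

**Theorem 5.1.** *Let $L\subset G$ be a Levi subgroup with connected center $T$, and let $\rho\colon\Gamma\to L$ be irreducible and infinitesimally regular. Assume that $H^0(\Gamma;\mathfrak g_\chi)=0$ and $W_\chi\neq0$ for all $\chi\in\Phi$. Assume also that there are linearly independent $\chi_1,\dots,\chi_r\in\Phi$ with $W_{\chi_j}(1)=0$. Then $\rho$ is a limit of irreducible representations into $G$.*

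We keep these hypotheses until the theorem is proved. They imply $\mathfrak g^\Gamma=\mathfrak t$. Fix an invariant nondegenerate symmetric form $\langle\,,\rangle$ on $\mathfrak g$, and put $\mathfrak m=\mathfrak t^\perp$.

All spaces in this section are germs at $\rho$. An index $\chi$ or $0$ denotes a weight space of $T$. A holomorphic map between $T$-modules is called *equivariant* if each of its components of weight $\chi$ is a power series in monomials of weight $\chi$.

**Slices.** Parametrize the representations of the free group on the $a_i,s_i$ by
$$a_i\mapsto\exp u_i,\qquad s_i\mapsto\exp(v_i)\rho(s_i),\qquad (u,v)\in\mathfrak g^g\oplus\mathfrak g^g .$$
The tangent space to the orbit of $\rho$ lies in the second summand. Let $V$ be a $T$-invariant complement to it in that summand, and put $S=\mathfrak g^g\oplus V$.

Conjugation by $\exp\mathfrak m$ gives a local biholomorphism $\mathfrak m\times S\to G^{2g}$. So every conjugation invariant analytic subspace of $G^{2g}$ is locally the product of $\mathfrak m$ with its intersection with $S$. We call this intersection its *slice*.

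The slice of $R(\pi_1N_1,G)$ is $V$. Let $S_2$ be the slice of $R(\pi_1N_2,G)$. By Richardson's theorem $S_2$ is pure dimensional, and
$$\dim V=(g-1)\dim G+\dim T,\qquad\dim S_2=\dim V+c\operatorname{rk}G. \tag{2}$$

Consider $\mathcal R=\log\prod[a_i,s_i]\colon S\to\mathfrak g$. By [Gol84], its differential at $\rho$ has image $\mathfrak m$. Therefore $E=\mathcal R^{-1}(\mathfrak t)$ is a manifold of dimension $2\dim V$, with tangent space $H^1(\Sigma;\mathfrak g)$. For $\xi\in\mathfrak t$ put $\mu_\xi=\langle\xi,\mathcal R\rangle|_E$. The slice of $R(\pi_1\Sigma,G)$ is $\mu^{-1}(0)$.

Again by [Gol84], the leading term of $\mu_\xi$ is $\mu^0_\xi(w)=\frac12\omega(\xi w,w)$, where $\omega$ is the symplectic form given by the cup product, with a suitable sign. The next lemma is a form of the Goldman–Millson theorem on quadratic singularities [GM88]. We prove it by Moser's method.

**Lemma 5.2.** *There are equivariant coordinates $E\cong H^1(\Sigma;\mathfrak g)$ in which $\mu=\mu^0$.*

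*Proof.* An equivariant linear projection identifies $E$ with its tangent space. The function $\mu_\xi$ vanishes on $E^\xi=\{w\mid\xi w=0\}$. Indeed, there the generators lie in the centralizer of $\xi$, whose derived algebra is orthogonal to $\xi$.

Let $f_\xi$ be any holomorphic function that is linear in $\xi$ and vanishes on $E^\xi$ for every $\xi$. Use weight coordinates $w_a$, with weights $\eta_a$. The coefficient in $f_\xi$ of a monomial is a linear form in $\xi$, and it vanishes on the common kernel of the weights of the variables in that monomial. So it is a linear combination of these weights. Only finitely many sets of variables occur, so the coefficients of the combination can be bounded uniformly in terms of the linear form. Hence
$$f_\xi=\sum_a\eta_a(\xi)\,w_af_a$$
with $f_a$ holomorphic.

Apply this to $\nu=\mu-\mu^0$ and to its partial derivatives. These also vanish on $E^\xi$: the tangential ones because $\nu_\xi$ does, and the others because $\xi$ acts on them with nonzero weight. We obtain
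$$\nu_\xi(w)=\beta_w(\xi w),\qquad (d\nu_\xi)_w=\Theta_w(\xi w,\cdot),$$
with an equivariant linear form $\beta_w=O(|w|^2)$ and an equivariant bilinear form $\Theta_w=O(|w|)$.

For $s\in[0,1]$ define a vector field $Y_s$ by $(\omega+s\Theta_w)(\cdot,Y_s(w))=-\beta_w$. It is equivariant, it vanishes at $0$, and $Y_s(\mu_\xi^0+s\nu_\xi)=-\nu_\xi$. Its flow from $s=0$ to $s=1$ pulls $\mu$ back to $\mu^0$. ∎

From now on we use these coordinates. Let $\iota\colon V\to\mu^{-1}(0)\subset E$ be the inclusion, and let $q\colon E\to\mathfrak g^{g-1}$ be given by the logarithms of $q_1,\dots,q_{g-1}$. Then $S_2=\{\mu=0,\ q=0\}$, and the slice of $R(\Gamma,G)$ is $\{v\in V\mid q\iota(v)=0\}$.

**Representations into $L$.** The fixed sets $V_0$, $E_0$ and $S_2^T=S_2\cap E_0$ are the corresponding slices for $L$. As $\rho$ is infinitesimally regular in $L$, the set $S_2^T$ is smooth, by Section 3.

The tangent spaces of $\iota(V_0)$ and $S_2^T$ intersect in $H^1(\Gamma;\mathfrak l)$, which has dimension $c\operatorname{rk}G$. By (2) for $L$, this is the expected dimension. So $\iota(V_0)$ and $S_2^T$ are transverse in $E_0$, and their intersection is a manifold $B\subset V_0$ of dimension $c\operatorname{rk}G$.

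Let $\mathfrak t'=\mathfrak t\cap[\mathfrak g,\mathfrak g]$, which has dimension $r$. For small $\xi\in\mathfrak t'$ we can multiply a representation into $L$ by $\exp(\varphi\,\xi)$ and conjugate it back into the slice. We denote this operation, on $V_0$ and on $S_2^T$, by $\xi*$.

The points $\xi*0$ form an $r$-dimensional submanifold of $B$, because $\varphi\,\xi\neq0$ in $H^1(\Gamma;\mathfrak l)$ for $\xi\neq 0$. Choose a holomorphic map
$$\kappa\colon V_0\to\mathbf C^{\,c\operatorname{rk}G-r}$$
whose restriction to $B$ is a submersion with this submanifold as its zero set.

**Linearization.** We have $\dim V_\chi=(g-1)\dim\mathfrak g_\chi=\frac12\dim E_\chi$. For $p\in V_0$ and $\ell\in S_2^T$ define
$$f_\chi(p,\ell)=\det\big(dq_\ell\circ d\iota_p\colon V_\chi\to\mathfrak g_\chi^{g-1}\big).$$
For $p=\xi*0$ and $\ell=\iota(p)$, the kernel of this map is $H^1(\Gamma;\mathfrak g_\chi\otimes t^\varphi)$ with $t=e^{\chi(\xi)}$. The zeros of $W_\chi$ are isolated, so Lemma 2.1(i) gives, for small $\xi$,
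$$f_\chi(\xi*0,\xi*0)=0\iff\chi(\xi)=0\ \text{ and }\ W_\chi(1)=0. \tag{3}$$

**Irreducible points.** Every weight in $\Phi$ is a rational combination of $\chi_1,\dots,\chi_r$. Let $\Phi_j$ be the set of weights $n_1\chi_1+\dots+n_j\chi_j$ with $n_j>0$, and put $\Phi^+=\bigcup_j\Phi_j$. We write the points of $V$ as
$$v=(v_0,z_1^+,z_1^-,\dots,z_r^+,z_r^-),\qquad z_j^\pm\in\bigoplus_{\chi\in\pm\Phi_j}V_\chi .$$

**Lemma 5.3.** *If $v\in V$ is small and all $z_j^\pm$ are nonzero, then $v$ is an irreducible representation of $\pi_1N_1$.*

*Proof.* Suppose that a sequence of reducible points $v^{(n)}$ tends to $0$. Flag varieties are compact. So, after passing to a subsequence and conjugating by elements tending to $1$, all these representations lie in one proper parabolic subgroup $P\supset\rho(\Gamma)$.

Since $\rho$ is completely reducible, it lies in a Levi subgroup of $P$. Hence $P$ is defined by a cocharacter $\lambda$ that centralizes $\rho$. This is a cocharacter of $T$ that is not central in $G$, and $\mathfrak p$ is the sum of the weight spaces with $\chi(\lambda)\geq0$.

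The local biholomorphism $\mathfrak m\times V\to G^g$ restricts to a local biholomorphism $(\mathfrak m\cap\mathfrak p)\times(V\cap\mathfrak p^g)\to P^g$. Two points of $V$ that are conjugate by an element near $1$ differ by the action of $T$. Therefore $v^{(n)}\in\mathfrak p^g$ for large $n$.

Let $j$ be the least index with $\chi_j(\lambda)\neq0$. Then $\chi(\lambda)$ has the same nonzero sign for all $\chi\in\Phi_j$. So $z_j^+$ or $z_j^-$ vanishes at $v^{(n)}$. ∎

## 6 A residue lemma

The lemma of this section concerns analytic sets only. When every $z_i$ is a scalar, it follows from the openness of finite maps. For vectors $z_i$ we use the invariance of residues under deformation of the cycle of integration.

**Lemma 6.1.** *Let $U,B_1,\dots,B_k$ be open balls centered at $0$ in complex vector spaces, with variables $u,z_1,\dots,z_k$. Let $Y\subset U\times B_1\times\dots\times B_k$ be a closed irreducible analytic subset of dimension $k$, whose projection to $U$ is relatively compact.*

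*Suppose that $Y$ has a smooth point $p$ with $z(p)=0$. Suppose also that there are linear forms $\zeta_i$ in $z_i$ that are local coordinates on $Y$ at $p$, and that each $z_i/\zeta_i$ is holomorphic on $Y$ near $p$.*

*Then, for all positive $\varepsilon_i$ smaller than the radius of $B_i$, there is a point of $Y$ with $|z_i|=\varepsilon_i$ for every $i$.*

*Proof.* Let $R_i$ be the radius of $B_i$. The map
$$\Psi=(|z_1|^2,\dots,|z_k|^2)\colon Y\to\textstyle\prod_i[0,R_i^2)$$
is proper. The fiber $\Psi^{-1}(0)$ is a compact analytic subset of a ball, so it is finite.

Put $h=\zeta_1\cdots\zeta_k$. An irreducible component of $Y\cap\{h=0\}$ through $p$ contains one of the germs $\{\zeta_i=0\}$, so $z_i$ vanishes identically on it. Let $A$ be the union of all the other components and of $\Psi^{-1}(0)\setminus\{p\}$. By Cartan's Theorem B there is a holomorphic function $\psi$ with $\psi(p)=1$ and $\psi|_A=0$.

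On $Y^\circ=\{z_i\neq0\text{ for all }i\}\subset Y$, the function $\psi$ vanishes wherever $h$ does. Replace $Y$ by a resolution of singularities that is an isomorphism near $p$. By the Nullstellensatz, the form
$$\Omega_N=\psi^N\,\frac{d\zeta_1\wedge\dots\wedge d\zeta_k}{h}$$
is holomorphic near any given compact subset of $Y^\circ$ once $N$ is large. It is closed, since it is holomorphic of top degree.

Suppose that $(\varepsilon_i^2)$ is not in the image of $\Psi$, which is closed. Then there is a $k$-form $\eta_1$ of integral $1$, compactly supported in the open box $\prod(0,R_i^2)$, with $\Psi^*\eta_1=0$. Let $\eta_0$ be another compactly supported $k$-form of integral $1$ on the open box, with support very close to $0$. The difference $\eta_0-\eta_1$ has a compactly supported primitive. By Stokes' theorem,
$$\int_Y\Omega_N\wedge\Psi^*\eta_0=0\qquad\text{for all large }N. \tag{4}$$

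We can choose $\eta_0$, independently of $N$, so that $\Psi^{-1}(\operatorname{supp}\eta_0)$ is the disjoint union of two compact parts. The first lies in a coordinate polydisc at $p$. The second lies near the other points of $\Psi^{-1}(0)$, where $|\psi|\le\frac12$. The contribution of the second part to (4) tends to $0$ as $N\to\infty$.

On the polydisc we have $\Psi_i=|\zeta_i|^2e_i$, with $e_i$ smooth and bounded between positive constants. Deform each $e_i$ linearly to $1$. If the support of $\eta_0$ is close enough to $0$, its preimages stay in a compact subset of $\{h\ne0\}$ during the deformation. So the integral does not change. When all $e_i=1$, Cauchy's formula gives the value $\pm(2\pi i)^k\psi(p)^N=\pm(2\pi i)^k$. This contradicts (4). ∎

## 7 Sufficient condition

We now perturb the equations of Section 5, and prove Theorems 5.1 and 1.3(ii).

A *perturbation* is a map $\theta\colon E\to E$ of the form
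$$\theta(w)_0=w_0+e,\qquad\theta(w)_\chi=A_\chi(w_0)\,w_\chi\quad(\chi\in\Phi).$$
Here $e\in E_0$ is small. For $\chi\in\Phi^+$, the map $A_\chi\colon E_0\to\operatorname{End}E_\chi$ is affine and close to the constant identity. The map $A_{-\chi}$ is the inverse of the adjoint of $A_\chi$ for the pairing $\omega\colon E_\chi\times E_{-\chi}\to\mathbf C$.

Perturbations form a finite dimensional family. They are equivariant, and by Lemma 5.2 they preserve $\mu$. Put
$$F_\theta(v)=\big(q\,\theta\,\iota(v),\ \kappa(v_0)\big),\qquad Z_\theta=F_\theta^{-1}(0)\subset V.$$
Thus $v\in Z_\theta$ means that $\theta\iota(v)\in S_2$ and $\kappa(v_0)=0$. The points of $Z_{\mathrm{id}}$ are representations of $\Gamma$.

**Lemma 7.1.** *For every small $\delta>0$ there is $\varepsilon>0$ with the following property. If $\theta$ is close enough to the identity, no point of $Z_\theta$ satisfies both $\delta/2\le|v_0|\le\delta$ and $0<|z_j^\pm|\leq\varepsilon$ for all $j$ and both signs.*

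*Proof.* By compactness it suffices to work near one point $p\in V_0$ with $\delta/2\leq|p|\le\delta$. If $F_{\mathrm{id}}(p)\neq0$, there are no solutions near $p$. Otherwise $p=\xi*0$ with $\xi\neq0$.

Let $v'$ and $F'_\theta$ be the components of $v$ and $F_\theta$ whose weights satisfy $\chi(\xi)\ne0$. By equivariance, $F_\theta'$ vanishes when $v'=0$. By (3), $\partial F'_{\mathrm{id}}/\partial v'$ is invertible at $p$. The implicit function theorem shows that, for $\theta$ near the identity, all solutions near $p$ have $v'=0$.

If $j$ is the least index with $\chi_j(\xi)\neq0$, then $z_j^+$ is part of $v'$. Hence $z_j^+=0$ at these solutions. ∎

**Lemma 7.2.** *There are perturbations $\theta$ arbitrarily close to the identity, and points $p\in V_0$ arbitrarily close to $0$, for which $Z_\theta$ contains a connected submanifold $Y_0\ni p$ of dimension $2r$ with the following properties.*

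*(a) There are linear forms $x_j$ on $V_{\chi_j}$ and $y_j$ on $V_{-\chi_j}$ that are coordinates on $Y_0$. The quotients $z_j^+/x_j$ and $z_j^-/y_j$ are holomorphic on $Y_0$.*

*(b) Near $p$, every point of $Z_\theta$ at which all $z_j^+$ are nonzero lies in $Y_0$.*

*Proof. Step 1: the translation.* Let $l_i$ generate the kernel of $\varphi$ on $\pi_1(\partial_iX)$. Multiply $\rho|_{\pi_1N_2}$ by a generic homomorphism $\pi_1N_2\to T$ close to the trivial one. This gives points $\ell_0\in S_2^T$, arbitrarily close to $0$, at which no $l_i$ has the eigenvalue $1$ on any $\mathfrak g_\chi$. The points $\xi*\ell_0$ have the same property.

Consider the map
$$\mathfrak t'\to\mathbf C^r,\qquad\xi\mapsto\big(f_{\chi_j}(\xi*0,\xi*\ell_0)\big)_{1\le j\le r}.$$
For $\ell_0=0$ it has an isolated zero at $\xi=0$, by (3). An isolated zero of a holomorphic map between spaces of equal dimension has positive degree. So for $\ell_0$ close to $0$ the map has a zero $\xi$ close to $0$. Set
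$$p=\xi*0,\qquad\ell=\xi*\ell_0,\qquad e=\ell-\iota(p).$$

At $\ell$ we have $H^*(\partial_iX;\mathfrak g_\chi)=0$ for all $\chi\in\Phi$, and $\dim H^0(\partial_iX;\mathfrak l)=\operatorname{rk}G$. By Section 3, $S_2$ is smooth at $\ell$. Its tangent space is $\ker dq_\ell$, since $d\mu$ vanishes on $E_0$. The part $K_\chi$ of weight $\chi$ of this tangent space has dimension
$$\dim Z^1(\pi_1N_2;\mathfrak g_\chi)-\dim\mathfrak g_\chi=(g-1)\dim\mathfrak g_\chi=\tfrac12\dim E_\chi.$$

As $S_2\subset\mu^{-1}(0)$, the quadratic forms $\mu_\xi$ vanish on $T_\ell S_2$. Hence $\omega(K_\chi,K_{-\chi})=0$, and so $K_{-\chi}=K_\chi^\perp$. In the same way, the spaces $P_\chi=d\iota_p(V_\chi)$ satisfy $P_{-\chi}=P_\chi^\perp$.

*Step 2: the linear part.* By the choice of $\xi$, we have $P_{\chi_j}\cap K_{\chi_j}\neq0$ for every $j$. We can therefore choose constant maps $A_\chi$, arbitrarily close to the identity, such that
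$$\dim(A_\chi P_\chi\cap K_\chi)=\begin{cases}1&\text{if }\chi\in\{\chi_1,\dots,\chi_r\},\\0&\text{for all other }\chi\in\Phi^+.\end{cases}$$
Taking orthogonal complements, we get the same dimensions for $-\chi$.

By transversality, $Z_\theta\cap V_0$ is a manifold $D$ of dimension $r$ near $p$, and it does not depend on the $A_\chi$. On $D$, let $\delta_j$ be the determinant of $dF_\theta\colon V_{\chi_j}\to\mathfrak g_{\chi_j}^{g-1}$. This map has corank one at $p$.

Choose $C_j\in\operatorname{End}E_{\chi_j}$ that sends the line $P_{\chi_j}\cap A_{\chi_j}^{-1}K_{\chi_j}$ out of the hyperplane $A_{\chi_j}P_{\chi_j}+K_{\chi_j}$. Add to $A_{\chi_j}$ the term $k_j(w_0-\iota(p))\,C_j$, where $k_j$ is a linear form on $E_0$. This changes $d\delta_j(p)$ by a fixed nonzero multiple of $k_j\circ d\iota_p$. For small generic $k_j$, the differentials $d\delta_1(p),\dots,d\delta_r(p)$ are thus linearly independent. This fixes $\theta$.

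*Step 3: the reduced equations.* The kernel of $dF_\theta$ at $p$ is the sum of $T_pD$ and one line of each weight $\pm\chi_j$. The nonzero weights of its cokernel are the $\pm\chi_j$, each occurring once.

Split the target equivariantly into the image of $dF_\theta(p)$ and a complement, and write $F_\theta=(F',F'')$ accordingly. Then $N=\{F'=0\}$ is an invariant manifold of dimension $3r$, with fixed set $D$. It has coordinates $u\in\mathbf C^r$ of weight zero, vanishing at $p$, and $x_j,y_j$, which are linear forms on $V_{\chi_j}$ and $V_{-\chi_j}$.

The $\chi_j$ are linearly independent. So on $N$ every function with weight in $\Phi_j$ is divisible by $x_j$, and every function with weight in $-\Phi_j$ is divisible by $y_j$. In particular $z_j^+/x_j$ and $z_j^-/y_j$ are holomorphic on $N$. The component of $F''$ of weight $\chi_j$ has the form
$$x_j\,h_j(u,x_1y_1,\dots,x_ry_r).$$
Here $h_j(u,0)$ is a Schur complement, so it equals $\delta_j$ up to a unit. By Step 2,
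$$Y_0=\{h_1=\dots=h_r=0\}\subset N$$
is a manifold near $p$, with coordinates $x_j,y_j$. It satisfies (a) and (b).

*Step 4: $Y_0$ is contained in $Z_\theta$.* Take a point $v\in N$ near $p$ with $u=0$, all $y_j=0$, and all $x_j\ne0$. It lies in $Y_0$. It also lies in $Z_\theta$, for three reasons:

- the components of $F''$ of weight $\chi_j$ vanish because $h_j(0,0)=0$;
- those of weight $-\chi_j$ are divisible by $y_j$;
- those of weight zero depend only on $u$ and the products $x_iy_i$, so they take the same value as at $p$.

The stabilizer of $\theta\iota(v)$ in $\mathfrak t'$ is zero. Hence $\mu^{-1}(0)$ is a manifold of codimension $r$ in $E$ near this point. It contains both $\theta\iota(V)$ and $S_2$. By (2), the intersection of these two sets has local dimension at least
$$\dim V+\dim S_2-(\dim E-r)=c\operatorname{rk}G+r.$$
After imposing $\kappa=0$, we get $\dim_vZ_\theta\geq2r$. By (b), $Z_\theta$ then coincides with $Y_0$ near $v$. Since $Y_0$ is connected, $F_\theta$ vanishes on all of $Y_0$. ∎

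*Proof of Theorem 5.1.* Take $\delta$ and $\varepsilon$ as in Lemma 7.1, small enough for Lemma 5.3 to apply. We work in the domain where $|v_0|<\delta$ and $|z_j^\pm|<\varepsilon$.

For $\theta$ and $p$ as in Lemma 7.2, let $Y$ be the irreducible component of $Z_\theta$ that contains $Y_0$. The points where all $z_j^\pm$ are nonzero are dense in $Y$. By Lemma 7.2(b), $Y$ has dimension $2r$ and coincides with $Y_0$ near $p$. By Lemma 7.1, we have $|v_0|\le\delta/2$ on $Y$.

Lemma 6.1 now gives a point of $Z_\theta$ with $|v_0|\le\delta/2$ and all $|z_j^\pm|=\varepsilon/2$. These conditions define a compact set that does not depend on $\theta$. Letting $\theta$ tend to the identity, we find a point of $Z_{\mathrm{id}}$ in this set. It is a representation of $\Gamma$, and it is irreducible by Lemma 5.3. Since $\delta$ and $\varepsilon$ can be taken arbitrarily small, the theorem follows. ∎

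In the next statement $\rho$ need not be irreducible in $L$.

**Proposition 7.3.** *Let $L$ be a Levi subgroup and $\rho\colon\Gamma\to L$ a representation. Assume that all $W_\chi$ are nonzero and that $\{\chi\mid b(\chi)>0\}$ has rank $r$. Suppose that there are a disc $D$ centered at $1$ and irreducible, infinitesimally regular representations $\rho_n\colon\Gamma\to L$ converging to $\rho$, for which*
$$H^0(\Gamma;\mathfrak g_\chi\otimes t^\varphi)=0\qquad\text{for all }\chi\in\Phi,\ t\in D. \tag{5}$$
*Then $\rho$ is a limit of irreducible representations into $G$.*

*Proof.* Choose independent weights $\chi_1,\dots,\chi_r$ with $b(\chi_j)>0$. By Lemma 2.1(iii), the invariant $W_{\chi_j}$ of $\rho_n$ has a zero $t_{j,n}$ that tends to $1$. Choose $\xi_n\in\mathfrak t'$ tending to $0$ with $e^{\chi_j(\xi_n)}=t_{j,n}$. For large $n$, the representation $\rho_n\exp(\varphi\,\xi_n)$ satisfies the hypotheses of Theorem 5.1, and these representations converge to $\rho$. ∎

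*Proof of Theorem 1.3(ii).* By hypothesis there are irreducible, infinitesimally regular $\rho_n\colon\Gamma\to L$ converging to $\rho$. It remains to arrange (5).

If $H=T$, then $H^0(\Gamma;\mathfrak g_\chi)=0$ for $\rho$. So (5) holds for a small disc and large $n$, by semicontinuity.

If $c\geq2$, multiply $\rho_n$ by a homomorphism $\psi_n\colon\Gamma\to T$ that tends to the trivial one. This preserves irreducibility and infinitesimal regularity in $L$. For given $n$, only finitely many characters occur as submodules of $\mathfrak g_\chi$. So (5) can fail only if some $\chi\circ\psi_n$ lies on one of finitely many curves in $\operatorname{Hom}(\Gamma,\mathbf C^*)$. That group has dimension $b_1(X)\geq2$, so a generic $\psi_n$ avoids these curves. ∎

## 8 Knot groups and repeated summands

In this section $\Gamma$ is the group of a knot in $S^3$, and we prove Theorem 1.5. We work in $\mathrm{GL}_n(\mathbf C)$. This is harmless, because a representation close to one into $\mathrm{SL}_n(\mathbf C)$ can be rescaled into $\mathrm{SL}_n(\mathbf C)$ by a character close to $1$.

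For semisimple representations $\beta,\beta'$ put $b(\beta,\beta')=b(\beta\otimes\beta'^*)$. This is additive in each variable, and it is symmetric by the duality theorem of [HP15]. We have
$$b(\alpha_i,\alpha_j)=m_{ij}-\delta_{ij}.$$
If $\dim\alpha_i=1$, then $m_{ii}=0$. In general, Lemmas 2.1(ii) and 3.2 give $m_{ii}\geq\dim\alpha_i-1$.

*Proof of the necessity in Theorem 1.5.* If $Q$ is disconnected, then $\rho=\rho'\oplus\rho''$, where $\rho'\otimes\rho''^*$ and its dual have $h^0=h^1=0$. By Lemma 3.1, all nearby representations are reducible. This proves (a).

Let $\tau$ be an irreducible representation close to $\rho$. If $\dim\alpha_i=1$, then $\tau\otimes\alpha_i^*$ has no invariant line, so its Wada invariant has no poles. By Lemma 2.1(iii), $b(\rho,\alpha_i)\ge0$. This is (b).

Finally, Lemmas 2.1(iii) and 3.2 applied to $\mathfrak{sl}_n$, together with $b(\mathbf 1)=-1$, give $b(\rho,\rho)\geq n-2$. A representation excluded by (c) has $b(\rho,\rho)=0$ and $n\geq4$. This proves (c). ∎

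For the converse we group the summands, so that Proposition 7.3 applies. Call a representation *good* if it is a limit of irreducible, infinitesimally regular ones.

**Lemma 8.1.** *Let $\beta_1,\dots,\beta_k$ be good, and suppose that those of dimension one are pairwise distinct. Then there is a disc $D$ centered at $1$ with the following property. Arbitrarily close to the $\beta_i$ there are irreducible, infinitesimally regular $\beta_i'$ with $h^0(\beta_i'\otimes\beta_j'^*\otimes t^\varphi)=0$ for all $i\ne j$ and $t\in D$.*

*Proof.* Leave the one-dimensional representations unchanged and take $D$ small. In dimension $a\geq2$, the irreducible, infinitesimally regular characters form a manifold of dimension $a$ [HP15, Proposition 3.6]. The twists of any one representation form a curve in it. So we can choose the $\beta_i'$ so that none is a twist of another. ∎

A *block* is a nonempty subset $S\subset I$ such that $m_{ij}\le1$ for distinct $i,j\in S$, and such that the pairs with $m_{ij}=1$ form a tree on $S$. Put $\alpha_S=\bigoplus_{i\in S}\alpha_i$. A *point* is a block $\{i\}$ with $\dim\alpha_i=1$.

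**Lemma 8.2.** *For every block $S$, the representation $\alpha_S$ is good.*

*Proof.* We use the following result of Heusener and Porti. Let $\beta,\beta'$ be irreducible, infinitesimally regular and non-isomorphic, with $b(\beta,\beta')=1$. Then there is a nonsplit extension, with semisimplification $\beta\oplus\beta'$, that is infinitesimally regular and is a limit of irreducible representations [HP15, Propositions 7.4 and 7.9]. Its conjugates accumulate at $\beta\oplus\beta'$, and infinitesimal regularity is open. So $\beta\oplus\beta'$ is good.

We argue by induction on $|S|$. Write $S=S'\cup\{i\}$, where $i$ is a leaf, so that $b(\alpha_{S'},\alpha_i)=1$. Approximate $\alpha_{S'}$ and $\alpha_i$ by $\beta$ and $\beta'$ as in Lemma 8.1. Near $1$, the invariant $W_{\beta\otimes\beta'^*}$ has no pole and a single zero $t$, which is simple. Hence $(\beta\otimes t^\varphi)\oplus\beta'$ is good. These representations converge to $\alpha_S$. ∎

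Assume now (a)–(c). Among all lists of blocks in which each $i\in I$ occurs exactly $d_i$ times, choose one with the least number of points. Then $\rho$ is the sum of the $\alpha_S$ over the list.

**Lemma 8.3.** *No point occurs twice in the list.*

*Proof.* Suppose that $\{i\}$ occurs twice. Then $d_i\geq2$, so $m_{ij}=1$ for all $j$ in the set $J$ of neighbors of $i$. Let $S$ be a block of the list that meets $J$. In each of the following cases we can lower the number of points.

- If $i\notin S$ and $|S\cap J|=1$, replace $S$ and $\{i\}$ by $S\cup\{i\}$.
- If $i\notin S$ and $|S\cap J|\geq2$, cut an edge of $S$ to obtain subtrees $S_1,S_2$ with $|S_1\cap J|=1$ and $S_2\cap J\neq\emptyset$. Join one copy of $\{i\}$ to $S_1$. If $S_2$ is a single vertex, join the other copy to it.
- If $i\in S$ and $|S\cap J|\geq2$, cut an edge of $S$ at $i$. Join $\{i\}$ to the part that does not contain $i$.

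So every block that meets $J$ contains $i$ and exactly one element of $J$. This gives $\sum_{j\in J}d_j\le d_i-2$, contrary to (b). ∎

**Lemma 8.4.** *Join two entries $S,S'$ of the list when $b(\alpha_S,\alpha_{S'})>0$. The resulting graph is connected.*

*Proof.* Say that two blocks *touch* if they share a vertex or contain adjacent vertices. By (a), it is enough to connect two entries $S,S'$ that touch and are not joined. Two points that touch are distinct and adjacent, so they are joined. We may therefore assume that $S$ is not a point. Then
$$b(\alpha_S,\alpha_i)=\sum_{j\in S}m_{ij}-\sum_{j\in S}\delta_{ij}\geq0\qquad\text{for all }i\in I,$$
and equality holds for all $i\in S'$. Since $S'$ is connected and touches $S$, it follows that $S'\subset S$, and that $\sum_{j\in S}m_{ij}=1$ for all $i\in S'$. This leaves two possibilities.

*First case: $S'=S$, $\dim\alpha_S=2$ and $b(\alpha_S,\alpha_S)=0$.* If $I=S$, then (b) gives $\rho=\alpha_S^{\oplus d}$ with $d\geq2$, contrary to (c). So some vertex outside $S$ is adjacent to $S$. A block containing that vertex is joined to both entries.

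*Second case: $S'=\{i\}$ is a point and $i$ is a leaf of $S$.* Then $d_i\geq2$. By (b) we have $b(\rho,\alpha_i)\geq0$, and the entry $\{i\}$ contributes $-1$ to this number. So $\{i\}$ is joined to some entry $S''$, which necessarily touches $S$.

Suppose that $S''$ is not joined to $S$. By the dichotomy above, either $S''=S$ as sets or $S''$ is a point. The first is impossible, since $b(\alpha_S,\alpha_i)=0$. In the second, $S''$ is adjacent to $i$, and merging it with $\{i\}$ would lower the number of points. Hence $S''$ is joined to both $S$ and $S'$. ∎

*Proof of the sufficiency in Theorem 1.5.* Let $L$ be the product of the groups $\mathrm{GL}_{\dim\alpha_S}(\mathbf C)$ over the list. The modules $\mathfrak g_\chi$ are the $\alpha_S\otimes\alpha_{S'}^*$ for distinct entries. By Lemma 8.4, the weights with $b(\chi)>0$ have full rank. Lemmas 8.1, 8.2 and 8.3 provide approximations that satisfy (5). So Proposition 7.3 applies. ∎

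## 9 Examples

We finish with the two corollaries and an illustration.

*Proof of Corollary 1.4.* Here $L=T$ is a maximal torus of $G$, and $\Phi$ is the root system. The representation is infinitesimally regular in $L$, because $b_1(X)=c$.

For a knot, the hypothesis gives $H=T$, and $W_\alpha(t)=\Delta(st)/(st-1)$ with $s\neq1$ the value of $\alpha\circ\rho$ on a meridian.

For $c\geq2$, the invariant $W_\alpha(t)$ is $\Delta\big((\alpha\circ\rho)\,t^\varphi\big)$ up to units [Wad94]. Choose $\varphi$ nonzero on every meridian and with distinct values on the exponents of the monomials of $\Delta$. Then no $W_\alpha$ vanishes identically.

In both cases Theorem 1.3 applies. For the last assertion, the Torres formula [Tor53] shows that $\Delta(1,\dots,1)$ is zero for $c\geq3$, and is the linking number up to sign for $c=2$. ∎

**Example 9.1.** The Whitehead link has $\Delta=(t_1-1)(t_2-1)$. Send its two meridians to diagonal matrices $A,B\in\mathrm{SL}_n(\mathbf C)$, and join $i$ to $j$ when $A_{ii}=A_{jj}$ or $B_{ii}=B_{jj}$. This representation is a limit of irreducible ones exactly when the graph is connected. The trivial representation of the same group is a limit of irreducible representations in every simply connected semisimple group.

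*Proof of Corollary 1.6.* Bénard, Dubois, Heusener and Porti [BDHP22] prove that $W_{\rho_a}$ has no zero on the unit circle for even $a$, and that $W_{\rho_a}/(t-1)$ has none for odd $a\geq3$. Thus $b(\rho_a)$ is $0$ for even $a$, is $1$ for odd $a\geq3$, and is $-1$ for $a=1$.

Since $\mathfrak{sl}_a=\rho_3\oplus\rho_5\oplus\dots\oplus\rho_{2a-1}$, Lemma 2.1(i) and (1) show that each $\rho_a$ is infinitesimally regular. The Clebsch–Gordan formula gives
$$b(\rho_a,\rho_{a'})=\begin{cases}a-2&\text{if }a=a',\\ \min(a,a')&\text{if }a\ne a'\text{ and }a\equiv a'\pmod 2,\\ 0&\text{otherwise.}\end{cases}$$
The only possible one-dimensional summand is $\rho_1$, and its multiplicities $m_{ij}$ are at most $1$. So both directions of Theorem 1.5 apply, and (a), (b), (c) become the three stated conditions. ∎

## References

[BA00] L. Ben Abdelghani. Espace des représentations du groupe d'un nœud classique dans un groupe de Lie. *Ann. Inst. Fourier* 50 (2000), 1297–1321.

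[BAH15] L. Ben Abdelghani and M. Heusener. Irreducible representations of knot groups into SL(n,C). arXiv:1502.03999.

[BAH24] L. Ben Abdelghani and M. Heusener. On the local structure of the SL(n,C) representation variety of knot groups. arXiv:2404.09548.

[BC20] L. Bénard and A. Conway. A multivariable Casson–Lin type invariant. *Ann. Inst. Fourier* 70 (2020). arXiv:1805.03050.

[BDHP22] L. Bénard, J. Dubois, M. Heusener and J. Porti. Asymptotics of twisted Alexander polynomials and hyperbolic volume. *Indiana Univ. Math. J.* 71 (2022). arXiv:1912.12946.

[BMR05] M. Bate, B. Martin and G. Röhrle. A geometric approach to complete reducibility. *Invent. Math.* 161 (2005), 177–218.

[Bur67] G. Burde. Darstellungen von Knotengruppen. *Math. Ann.* 173 (1967), 24–33.

[dR67] G. de Rham. Introduction aux polynômes d'un nœud. *Enseignement Math.* 13 (1967), 187–194.

[FK91] C. Frohman and E. Klassen. Deforming representations of knot groups in SU(2). *Comment. Math. Helv.* 66 (1991), 340–361.

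[GM88] W. Goldman and J. Millson. The deformation theory of representations of fundamental groups of compact Kähler manifolds. *Publ. Math. IHÉS* 67 (1988), 43–96.

[Gol84] W. Goldman. The symplectic nature of fundamental groups of surfaces. *Adv. Math.* 54 (1984), 200–225.

[Her97] C. Herald. Existence of irreducible representations for knot complements with nonconstant equivariant signature. *Math. Ann.* 309 (1997), 21–35.

[Heu16] M. Heusener. SL(n,C)-representation spaces of knot groups. arXiv:1602.03825.

[HK98] M. Heusener and J. Kroll. Deforming abelian SU(2)-representations of knot groups. *Comment. Math. Helv.* 73 (1998), 480–498.

[HP05] M. Heusener and J. Porti. Deformations of reducible representations of 3-manifold groups into PSL₂(C). *Algebr. Geom. Topol.* 5 (2005), 965–997.

[HP15] M. Heusener and J. Porti. Representations of knot groups into SLₙ(C) and twisted Alexander polynomials. *Pacific J. Math.* 277 (2015), 313–354. Numbering as in arXiv:1407.3705.

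[HPS01] M. Heusener, J. Porti and E. Suárez Peiró. Deformations of reducible representations of 3-manifold groups into SL₂(C). *J. Reine Angew. Math.* 530 (2001), 191–227.

[KL99] P. Kirk and C. Livingston. Twisted Alexander invariants, Reidemeister torsion, and Casson–Gordon invariants. *Topology* 38 (1999), 635–661.

[KP15] I. Kim and P. Pansu. Flexibility of surface groups in classical simple Lie groups. *J. Eur. Math. Soc.* 17 (2015), 2209–2242.

[LBP90] L. Le Bruyn and C. Procesi. Semisimple representations of quivers. *Trans. Amer. Math. Soc.* 317 (1990), 585–598.

[Liu25] Y. Liu. Deforming abelian elliptic SL(2,R)-representations of knot groups. arXiv:2510.19748.

[Ric79] R. W. Richardson. Commuting varieties of semisimple Lie algebras and algebraic groups. *Compos. Math.* 38 (1979), 311–327.

[Tor53] G. Torres. On the Alexander polynomial. *Ann. of Math.* 57 (1953), 57–89.

[Wad94] M. Wada. Twisted Alexander polynomial for finitely presentable groups. *Topology* 33 (1994), 241–256.
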